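\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\TB}{T\mathbb B}
\newcommand{\TD}{T\mathbb D}
\newcommand{\TTB}{T_2\mathbb B}
\newcommand{\TTD}{T_2\mathbb D}

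\title[Gray Lie 3-groups, Koszul complexes and T-duality]{Gray Lie 3-groups, Koszul complexes, and T-duality for 2-gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C08; Secondary 18N20, 18G45, 81T30}
\keywords{Lie 3-groups, gerbes, Koszul complex, T-duality, dimensional reduction}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tellez-Dominguez that lifts the Lie 2-groups of half-geometric T-duality to Lie 3-groups $\TTB_{n+1}^{F_i}$ and $\TTD_{n+1}^{F_i}$. We realize the 3-groups by triangular $2\times2$ matrices with entries in Koszul complexes. Their axioms then follow from associativity and the Leibniz rule, and their relation to gerbes follows from a double complex argument. The proof also shows that all four can be taken to be Gray Lie 3-groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

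Topological T-duality relates backgrounds that consist of a principal bundle with fiber $\TT^n=\RR^n/\ZZ^n$ and a gerbe on its total space. In M-theory one expects the torus to gain a circle and the gerbe to become a 2-gerbe. The transition data of such a background include translations of the fiber and gerbes on the fiber, and together these form a 3-group. This article gives an elementary construction of that 3-group and of its relation to T-duality.

Backgrounds are sorted by the stage $F_i$ of the Serre filtration that contains the class of the gerbe. Those of type $F_2$ are the ones with a T-dual \cite{BRS}, and those of type $F_1$ have T-duals locally. For $i=1,2$, Nikolaus and Waldorf \cite{NW} described backgrounds of type $F_i$ by a Lie 2-group $\TB_n^{F_i}$. They also found a homotopy equivalence $\TD_n^{F_i}\to\TB_n^{F_i}$ from a Lie 2-group whose bundles record the local T-duals.

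Tellez-Dominguez \cite{TD} lifted this picture to Lie 3-groups. His proof writes down compositors, interchange cells, associators and pentagonators, and checks their axioms one at a time. It then builds the comparison with gerbes from four families of isomorphisms and 2-isomorphisms, subject to six relations. The sequel \cite{GST} develops a duality of type $F_2$. It also uses models that are weaker than Gray 3-groups, called almost 2-crossed modules.

\subsection{Main result}

The following is \cite[Theorem 1.1]{TD}, with the addition that the 3-groups are Gray: they have no compositors, associators or pentagonators.

\begin{theorem}\label{th:main}
There are Gray Lie 3-groups $\TTB_{n+1}^{F_i}$ and $\TTD_{n+1}^{F_i}$, $i=1,2$, the latter finite-dimensional, and a commutative diagram of homomorphisms
\begin{equation}\label{eq:cube}
\begin{tikzcd}[row sep=small,column sep=small]
& \TB_n^{F_2}\ar[dl]\ar[dd] && \TD_n^{F_2}\ar[ll]\ar[dl]\ar[dd]\\
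\TTB_{n+1}^{F_2}\ar[dd] && \TTD_{n+1}^{F_2}\ar[ll,crossing over] &\\
& \TB_n^{F_1}\ar[dl] && \TD_n^{F_1}\ar[ll]\ar[dl]\\
\TTB_{n+1}^{F_1} && \TTD_{n+1}^{F_1}\ar[ll]\ar[from=uu,crossing over] &
\end{tikzcd}
\end{equation}
whose vertical arrows are inclusions, such that the following hold.
\begin{enumerate}
\item $\TTB_{n+1}^{F_1}$ is equivalent as a 3-group to $\TT^{n+1}\ltimes\mathcal G(\TT^{n+1})$. Here $\mathcal G(\TT^{n+1})$ is the 2-category of gerbes on the torus with its tensor product, and translations act by pullback.
\item $\TTB_{n+1}^{F_2}$ is the full sub-3-group corresponding to the objects $\TT^{n+1}\times\{1\}$.
\item The homomorphisms $\TTD_{n+1}^{F_i}\to\TTB_{n+1}^{F_i}$ are homotopy equivalences.
\item The homomorphisms $\TB_n^{F_i}\to\TTB_{n+1}^{F_i}$ and $\TD_n^{F_i}\to\TTD_{n+1}^{F_i}$ are injective.
\end{enumerate}
\end{theorem}

The simplification comes from the presentation of the torus. In \cite{TD} it is the groupoid with one arrow $v\to v+k$ for each $v\in\RR^n$ and $k\in\ZZ^n$. We allow instead every 1-chain from $v$ to $v+k$ in the cubical grid through $v$. The chains of all these grids form a differential graded ring, the Koszul ring, and this ring acts strictly on a complex that describes gerbes. The semidirect product thus becomes a product of matrices, and homomorphisms come from maps of modules. The only coherence identities left to compute are two bilinear ones, needed to match the given formulas for $\TB_n^{F_1}$ and $\TD_n^{F_1}$.

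The ingredients are classical. Kamps and Porter \cite{KP} showed that chain maps and their homotopies form a Gray category, and Faria Martins and Picken \cite{FMP} gave a Lie version. Proposition~\ref{prop:gray} applies their mechanism to a ring of triangular matrices. Gerbes on tori are described by lattice cocycles in \cite{BB}, and polynomial cochains appear in \cite{FHRZ}. Our complex $\sD$ is a polynomial Deligne complex, and dimensional reduction is a Deligne cup product \cite{Bry}. We use definitions from \cite{TD}, but none of its results.

\subsection{Organization of the paper}

Section~\ref{sec:basic} sets up the complexes, and Section~\ref{sec:lie3} turns modules over the Koszul ring into Lie 3-groups. Theorem~\ref{th:main} is proved in Section~\ref{sec:results}: part (3) is Proposition~\ref{prop:he}, parts (1) and (2) are Theorem~\ref{th:gerbes}, and part (4) and the commutativity of \eqref{eq:cube} are Theorem~\ref{th:red}.

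\section{Basic definitions}\label{sec:basic}

As in \cite{NW,TD}, manifolds may be Fr\'echet manifolds. We write $U(1)=\RR/\ZZ$ additively and put $\cO(X)=C^\infty(X,U(1))$. For $v\in\RR^n$, pullback along $x\mapsto x-v$ is denoted by $t^v$.

\subsection{2-groupoids and chain complexes}

A chain complex $M=(M_2\to M_1\to M_0)$ of abelian groups defines a strict 2-groupoid $\Pi(M)$. Its objects are the elements $a\in M_0$. Each $u\in M_1$ labels an arrow $a\to a+\partial u$, and each $w\in M_2$ labels a 2-cell from that arrow to the parallel arrow with label $u+\partial w$. All compositions add labels.

A 2-functor of 2-groupoids is an \emph{equivalence} if it is bijective on isomorphism classes of objects and is an equivalence on every groupoid of arrows. The homotopy groups of $\Pi(M)$ are the homology groups of $M$, so quasi-isomorphisms induce equivalences.

For a cochain complex $E$ in degrees $\geq0$, with cocycles $Z^q(E)$, we set
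\[
\tau_2E=\bigl(E^0\to E^1\to Z^2(E)\bigr),\qquad \tau_1E=\bigl(0\to E^0\to Z^1(E)\bigr),
\]
regarded as chain complexes in degrees $2,1,0$. Both operations preserve quasi-isomorphisms.

\subsection{Gerbes}\label{sec:gerbes}

The 2-groupoid $\mathcal G(X)$ consists of the bundle gerbes \cite{Mur} over one acyclic submersion onto $X$, which may be chosen freely \cite[Section 2.2]{TD}. For $X=\TT^n$ we choose the good cover by all translates of a small cube,
\[
U_a=a+(-\tfrac18,\tfrac18)^n,\qquad a\in\TT^n.
\]
Let $\check C$ be its \v Cech complex with coefficients in $\cO$, and let $\sC=\tau_2\check C$. Circle bundles on the double intersections are trivial, so we may restrict to gerbes whose bundles are product bundles. This identifies $\mathcal G(\TT^n)$ with $\Pi(\sC)$, and the tensor product with addition.

Translations permute the cover. Pullback is therefore the strict action of $\TT^n$ given by
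\begin{equation}\label{eq:cech}
(t^vc)_{a_0,\dots,a_p}(x)=c_{a_0-v,\dots,a_p-v}(x-v).
\end{equation}
The 3-group $\TT^n\ltimes\mathcal G(\TT^n)$ is $\TT^n\times\Pi(\sC)$ with the product
\[
([v_1],c_1)([v_2],c_2)=([v_1+v_2],\,t^{v_2}c_1+c_2)
\]
on objects, arrows and 2-cells, and with identities as coherence cells. As in \cite{TD}, it is not given a smooth structure.

\subsection{Koszul complexes}

Write $t^v$ also for the basis elements of the group ring $\ZZ[\RR^n]$, and let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$. The \emph{Koszul ring} is the graded-commutative differential graded ring
\[
R=R(n)=\ZZ[\RR^n]\otimes\Lambda(h_1,\dots,h_n),\qquad |h_i|=1,\qquad \partial h_i=t^{e_i}-1.
\]
It contains the countable subring $S=\ZZ[\ZZ^n]\otimes\Lambda(h_1,\dots,h_n)$, and it is the direct sum of the subcomplexes $t^vS$ over $[v]\in\TT^n$. The complex $S$ is the tensor product of $n$ copies of the resolution $t-1\colon\ZZ[t^{\pm1}]\to\ZZ[t^{\pm1}]$ of $\ZZ$. Hence
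\begin{equation}\label{eq:acyclic}
H_0(S)=\ZZ,\qquad H_j(S)=0\quad(j>0).
\end{equation}

By a \emph{module} we mean a differential graded left $R$-module $M$ concentrated in degrees $0,1,2$. It is a \emph{Lie module} if the $M_j$ are abelian Lie groups and if $\partial$, the $h_i$ and the action of $\RR^n$ are smooth.

Let $(C,d)$ be a cochain complex in degrees $\geq 0$ with an action of $\RR^n$. Its \emph{Koszul complex} is
\[
K(C)=\Lambda(\theta_1,\dots,\theta_n)\otimes C,\qquad D=\sum_i\theta_i\,(t^{e_i}-1)+d,
\]
where the $\theta_i$ have degree one, multiply from the left, and anticommute with $d$. The operators $h_i=\partial/\partial\theta_i$ satisfy the relations of an exterior algebra, commute with translations, and obey
\[
Dh_i+h_iD=t^{e_i}-1.
\]
Thus $\tau_1K(C)$ and $\tau_2K(C)$ are modules, functorially in $C$.

\section{Lie 3-groups and their homomorphisms}\label{sec:lie3}

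\subsection{Lie 3-groups}

When compositors, associators and pentagonators are identities, the axioms of \cite[Section 3.1]{TD} reduce to the ones below. We also require a unit and inverses.

\begin{definition}
A \emph{Gray 3-group} is a 2-groupoid whose objects form a group, with the following data. Left and right multiplication by each object are extended to strict 2-functors, which are the identity for the unit object. For arrows $\gamma_i\colon g_i\to g_i'$ there are \emph{interchange cells}
\[
I(\gamma_1,\gamma_2)\colon\ g_1'\gamma_2\circ\gamma_1g_2\ \Longrightarrow\ \gamma_1g_2'\circ g_1\gamma_2 .
\]
The axioms are:
\begin{enumerate}
\item[(G1)] A product of three cells, two of which are objects, is associative. Moreover $gI(\gamma_1,\gamma_2)=I(g\gamma_1,\gamma_2)$, $I(\gamma_1g,\gamma_2)=I(\gamma_1,g\gamma_2)$ and $I(\gamma_1,\gamma_2)g=I(\gamma_1,\gamma_2g)$.
\item[(G2)] In each variable, $I$ takes a composite of arrows to the pasting of their interchange cells.
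\item[(G3)] In each variable, $I$ is natural with respect to 2-cells.
\end{enumerate}
It is a \emph{Gray Lie 3-group} if its objects, arrows and 2-cells form manifolds and all operations are smooth.
\end{definition}

Let $M$ be a module. It is also a right module, by $mr=(-1)^{|m||r|}rm$. So the matrices
\[
\begin{pmatrix}z&m\\0&r\end{pmatrix},\qquad z\in\ZZ,\quad m\in M,\quad r\in R,
\]
form a differential graded ring, with $\ZZ$ in degree zero. Let $\cA$ be its quotient by the ideal spanned by all elements of degree at least three and their boundaries. This quotient only affects the entry $r$.

Define $\GG(M)\subset\Pi(\cA)$ as follows. Its objects are the matrices
\[
(v,m):=\begin{pmatrix}1&m\\0&t^v\end{pmatrix},\qquad v\in\RR^n,\quad m\in M_0.
\]
Among the arrows and 2-cells between these objects, we keep those whose label has its lower right entry in $t^vS$, where $(v,m)$ is the source object. An arrow therefore has a label $\left(\begin{smallmatrix}0&f\\0&t^vr\end{smallmatrix}\right)$ with $r\in S_1$ and $f\in M_1$. We write it as
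\[
(r,f)\colon(v,m)\longrightarrow(v+k,\,m+\partial f),\qquad\text{where }\partial r=t^k-1,\ k\in\ZZ^n,
\]
and we call $f$ its \emph{$M$-part}. For $g_i=(v_i,m_i)$ and arrows $\gamma_i=(r_i,f_i)$ starting at $g_i$, matrix multiplication gives
\begin{equation}\label{eq:product}
\begin{gathered}
g_1g_2=(v_1+v_2,\ t^{v_2}m_1+m_2),\\
\gamma_1g_2=(r_1,\ t^{v_2}f_1),\qquad g_1\gamma_2=(r_2,\ f_2+t^{v_2}r_2m_1).
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:gray}
Matrix multiplication makes $\GG(M)$ a Gray 3-group, and a Gray Lie 3-group if $M$ is a Lie module. Its underlying 2-groupoid is $\GG(0)\times\Pi(M)$. Any two parallel arrows of $\GG(0)$ are joined by exactly one 2-cell, and $v\mapsto[v]$ is an equivalence $\GG(0)\to\TT^n$.
\end{proposition}

\begin{proof}
Left and right multiplication by an element of $\cA_0$ are chain maps, so they are strict 2-functors of $\Pi(\cA)$. Let $\gamma_i$ have source $a_i$ and label $u_i$, and give $I(\gamma_1,\gamma_2)$ the label $-u_1u_2$. This cell has the required boundary, because
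\[
\bigl(a_1u_2+u_1(a_2+\partial u_2)\bigr)-\bigl(u_1a_2+(a_1+\partial u_1)u_2\bigr)=-\partial(u_1u_2).
\]
Axiom (G1) is associativity in $\cA$, and (G2) is distributivity. For a 2-cell with label $w$ in the first or second variable, (G3) reads
\begin{align*}
-u_1u_2+w(a_2+\partial u_2)&=wa_2-(u_1+\partial w)u_2,\\
-u_1u_2+a_1w&=(a_1+\partial u_1)w-u_1(u_2+\partial w).
\end{align*}
These equations say that $\partial(wu_2)=0$ and $\partial(u_1w)=0$, which is true because $\cA_3=0$.

All operations preserve $\GG(M)$, since $t^vS$ depends only on $[v]$ and $t^vS\cdot t^{v'}S\subset t^{v+v'}S$. The objects form a group by \eqref{eq:product}. Separating the matrix entries gives the product decomposition. The statements about $\GG(0)$ are \eqref{eq:acyclic} in degrees $0$, $1$ and $2$. Finally, give $S_1$ and $S_2/\partial S_3$ the discrete topology. Every operation is then built from addition, $\partial$ and the actions of $S$ and $\RR^n$, so it is smooth when $M$ is a Lie module.
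\end{proof}

\subsection{Homomorphisms of Lie 3-groups}\label{sec:hom}

A \emph{strict homomorphism} is a strict 2-functor that preserves products and interchange cells. Two Gray 3-groups are \emph{equivalent} if they are joined by a zigzag of strict homomorphisms that are equivalences of 2-groupoids. A smooth strict homomorphism is a \emph{homotopy equivalence} if it is one on the manifolds of objects, arrows and 2-cells and on geometric realizations.

A map of modules $M\to N$ induces a map of matrix rings, hence a strict homomorphism $\GG(M)\to\GG(N)$. By Proposition~\ref{prop:gray}, a quasi-isomorphism induces an equivalence. In the same way, an $R(n)$-linear map from an $R(n)$-module to an $R(n+1)$-module induces a strict homomorphism, using the inclusion $R(n)\subset R(n+1)$.

We need weak homomorphisms only from a Lie 2-group $\mathcal H$, with associator $\alpha$, to a Gray Lie 3-group. By \cite[Section 3.2]{TD}, such a homomorphism consists of smooth maps $\phi$ on objects and arrows that preserve sources, targets and identities, a smooth family of arrows $\mu(g_1,g_2)\colon\phi(g_1g_2)\to\phi(g_1)\phi(g_2)$, and smooth families of 2-cells
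\begin{align}
\phi(\gamma'\circ\gamma)&\Rightarrow\phi(\gamma')\circ\phi(\gamma),\tag{H1}\\
\mu(g_1',g_2)\circ\phi(\gamma_1g_2)&\Rightarrow\phi(\gamma_1)\phi(g_2)\circ\mu(g_1,g_2),\tag{H2}\\
\mu(g_1,g_2')\circ\phi(g_1\gamma_2)&\Rightarrow\phi(g_1)\phi(\gamma_2)\circ\mu(g_1,g_2),\tag{H3}\\
\phi(g_1)\mu(g_2,g_3)\circ\mu(g_1,g_2g_3)\circ\phi(\alpha)&\Rightarrow\mu(g_1,g_2)\phi(g_3)\circ\mu(g_1g_2,g_3).\tag{H4}
\end{align}
Every axiom imposed on these data is an equation between parallel 2-cells of the target. Composing with a smooth strict homomorphism gives a homomorphism again.

\begin{lemma}\label{lem:lift}
Let $M$ be a Lie module with $M_2=0$, and let $\phi$ and $\mu$ be given as above, with values in $\GG(M)$. Suppose that in each of \textup{(H1)--(H4)} the two sides have the same $M$-part. Then $(\phi,\mu)$ extends uniquely to a homomorphism $\mathcal H\to\GG(M)$.
\end{lemma}

\begin{proof}
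By Proposition~\ref{prop:gray}, parallel arrows $(r,f)$ and $(r',f')$ are joined by a 2-cell exactly when $f=f'$, and this 2-cell is unique. So the required cells exist and satisfy every axiom. Their labels depend only on $r'-r$, which is locally constant in smooth families, so they are smooth.
\end{proof}

\section{Constructions and results}\label{sec:results}

We apply $\GG$ to two modules. One describes gerbes on the torus, and the other describes gerbes with a connection of constant curvature.

\begin{notation}
Let $\Omega$ be the complex of polynomial differential forms on $\RR^n$. Then $K(\Omega)$ consists of the real polynomials in even variables $x_i$ and odd variables $dx_i,\theta_i$. The \emph{weight} of a polynomial is its total degree in these $3n$ variables. None of $D$, $t^v$, $h_i$ raises the weight. If $\omega$ has constant coefficients, then
\begin{equation}\label{eq:D}
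D\omega=0,\qquad D(x_i\omega)=(dx_i-\theta_i)\,\omega .
\end{equation}
We write $L=\Lambda_\ZZ(\theta_1,\dots,\theta_n)$ and $L_\RR=L\otimes\RR$. Linear and bilinear forms are evaluated on $x$, $dx$, $\theta$ by substitution, so that for instance $b(x,\theta)=\sum_{i,j}b(e_i,e_j)\,x_i\theta_j$.
\end{notation}

\subsection{The Lie 3-groups \texorpdfstring{$\TTB_n^{F_1}$ and $\TTB_n^{F_2}$}{T2B}}

For $q=1,2$ let
\[
\sB(q,n)=\tau_qK(\cO(\RR^n)),
\]
and put $\sB=\sB(2,n)$. Since $\cO(\RR^n)=C^\infty(\RR^n)/\ZZ$, the group of $p$-cochains is $W^p/L^p$, where $W^p$ is the Fr\'echet space $L^p\otimes C^\infty(\RR^n)$. The group of $p$-cocycles is
\begin{equation}\label{eq:cocycles}
\{c\in W^p: Dc\in L^{p+1}\}/L^p.
\end{equation}
It is a Fr\'echet Lie group whose components are distinguished by the value of $Dc$. So $\sB(q,n)$ is a Lie module, and so is the submodule $\sB'=(\sB_2\to\ker\partial\to0)$ of $\sB$. We define
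\[
\TTB_n^{F_1}=\GG(\sB),\qquad \TTB_n^{F_2}=\GG(\sB').
\]
The second is the full sub-3-group of the first on the objects $(v,0)$.

\subsection{The Lie 3-groups \texorpdfstring{$\TTD_n^{F_1}$ and $\TTD_n^{F_2}$}{T2D}}

For $q=1,2$ let
\[
\sD(q,n)\subset\tau_qK\bigl(\Omega^0/\ZZ\to\Omega^1\to\dots\to\Omega^q\bigr)
\]
be the submodule of elements of weight at most $q+1$, and put $\sD=\sD(2,n)$. Explicitly, let $P\subset K(\Omega)$ be the finite-dimensional subcomplex of weight at most $q+1$. Then $\sD(q,n)_{q-p}=P^p/L^p$ for $p<q$. In degree zero we have, modulo $L^q$, the elements $c\in P^q$ with
\[
Dc=F(c)-H(c),\qquad F(c)\in\Omega^{q+1},\quad H(c)\in L^{q+1}.
\]
The bound on the weight forces the \emph{curvature} $F(c)$ to have constant coefficients. The components of this group are distinguished by $H(c)$.

Setting $dx=0$ defines a map of Lie modules $\pi\colon\sD(q,n)\to\sB(q,n)$. With $\sD'=\pi^{-1}(\sB')\subset\sD$, we define
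\[
\TTD_n^{F_1}=\GG(\sD),\qquad\TTD_n^{F_2}=\GG(\sD').
\]
Both are finite-dimensional. The second is the full sub-3-group of the first on the objects $(v,c)$ with $\pi c=0$.

\begin{proposition}\label{prop:he}
The strict homomorphisms $\TTD_n^{F_i}\to\TTB_n^{F_i}$ induced by $\pi$ are homotopy equivalences for $i=1,2$.
\end{proposition}

\begin{proof}
The manifolds of objects, arrows and 2-cells of $\GG(M)$, and all levels of its nerve, are products of a manifold independent of $M$ with copies of the $M_j$. So it suffices to show that $\sD_j\to\sB_j$ and $\sD_j'\to\sB_j'$ are homotopy equivalences. For $\sD_0'\to\sB_0'=0$ this holds because $\sD_0'$ is a vector space.

In every other case put $p=2-j$. On both sides the identity component has the form $Y/L^p$, where $Y$ is a Fr\'echet space containing $L^p_\RR$. Setting $x=0$ and $dx=0$ is a continuous linear projection $Y\to L^p_\RR$. Hence both identity components deformation retract onto the torus $L^p_\RR/L^p$, on which $\pi$ is the identity.

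It remains to compare components. The only groups that can be disconnected are $\sD_0,\sB_0$ and $\sD_1',\sB_1'$. In each of them, the component of $c$ is determined by the element $Dc|_{dx=0}$ of $L^3$ or $L^2$, respectively. So $\pi$ is injective on components. It is surjective because, by \eqref{eq:D},
\begin{align*}
D(x_i\,\theta_j\theta_k-x_j\,dx_i\,\theta_k+x_k\,dx_i\,dx_j)&=dx_i\,dx_j\,dx_k-\theta_i\theta_j\theta_k,\\
D(x_i\theta_j)|_{dx=0}&=-\theta_i\theta_j.\qedhere
\end{align*}
\end{proof}

\subsection{The 2-category of gerbes over \texorpdfstring{$\TT^n$}{the torus}}

\begin{theorem}\label{th:gerbes}
The 3-group $\TTB_n^{F_1}$ is equivalent to $\TT^n\ltimes\mathcal G(\TT^n)$. The equivalence identifies $\TTB_n^{F_2}$ with the full sub-3-group on $\TT^n\times\{1\}$, where $1$ is the trivial gerbe.
\end{theorem}

\begin{proof}
Cover $\RR^n$ by the preimages of the sets $U_a$. Let $\widetilde C$ be the \v Cech complex of this cover with coefficients in $\cO$, on which $\RR^n$ acts by \eqref{eq:cech}. Restriction to the cover and pullback from the torus give chain maps
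\begin{equation}\label{eq:edges}
K(\cO(\RR^n))\longrightarrow K(\widetilde C)\longleftarrow\check C .
\end{equation}
They are $R$-linear if we let the $h_i$ act on $\check C$ by zero, which is allowed because $t^{e_i}=1$ there. They are the two augmentations of the double complex $K(\widetilde C)$. We check that both are quasi-isomorphisms.

In the \v Cech direction, every finite intersection of the cover is a disjoint union of boxes. Also $H^p(X,\cO)=H^{p+1}(X,\ZZ)$ for $p>0$ and any finite-dimensional manifold $X$. By Leray's theorem, $\widetilde C$ is therefore a resolution of $\cO(\RR^n)$.

In the Koszul direction, choose a sheet over each nonempty intersection of the $U_a$. This identifies $\widetilde C^p$ with $\operatorname{Map}(\ZZ^n,\check C^p)$, where $\ZZ^n$ acts by shifts. On this group $t^{e_n}-1$ is surjective, with kernel $\operatorname{Map}(\ZZ^{n-1},\check C^p)$. By induction on $n$, the complex $K(\widetilde C^p)$ is a resolution of the invariants $\check C^p$.

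Applying $\tau_2$ and $\GG$ to \eqref{eq:edges} now gives the first two equivalences in
\[
\TTB_n^{F_1}\longrightarrow\GG(\tau_2K(\widetilde C))\longleftarrow\GG(\sC)\longrightarrow\TT^n\ltimes\mathcal G(\TT^n).
\]
The third is the product of the equivalence $\GG(0)\to\TT^n$ with the identity of $\Pi(\sC)$. It is a strict homomorphism: since the $h_i$ act by zero, the term $r_2m_1$ in \eqref{eq:product} vanishes, as do its analogue for 2-cells and the $\sC$-entry of each interchange cell. All three maps preserve the objects with gerbe component $0$, so they restrict to equivalences between the full sub-3-groups on those objects.
\end{proof}

\begin{remark}
The double complex argument is unchanged if everything depends on a parameter in a ball $X$. Hence the complex $C^\infty(X,\sB)$ describes the gerbes on $X\times\TT^n$, and the smooth structure on $\Pi(\sB)$ is that of smooth families of gerbes.
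\end{remark}

\subsection{Dimensional reduction to T-duality}

We use the Lie 2-groups of \cite{NW} in the conventions of \cite[Section 4.4]{TD}. For $B\in\Lambda^2(\ZZ^n)^*$, let $b$ be the bilinear form with $b(e_i,e_j)=B(e_i,e_j)$ for $i<j$ and $b(e_i,e_j)=0$ otherwise. Thus
\begin{equation}\label{eq:low}
B(u,v)=b(u,v)-b(v,u).
\end{equation}

The objects of $\TB_n^{F_1}$ are the pairs $(v,B)$ with $v\in\RR^n$, multiplied by addition. Its arrows are $(k,f)\colon(v,B)\to(v+k,B)$ with $k\in\ZZ^n$ and $f\in\cO(\TT^n)$, composed by addition. The product of arrows with sources $(v_i,B_i)$, and the associator, are
\begin{align*}
(k_1,f_1)(k_2,f_2)&=\bigl(k_1+k_2,\ t^{v_2}f_1+f_2+B_1(k_2,x)+b_1(v_2,k_2)\bigr),\\
\alpha(g_1,g_2,g_3)&=\bigl(0,\ b_1(v_2,v_3)\bigr).
\end{align*}
We allow all smooth $f$, as in \cite{NW}. The version in \cite{TD} is the sub-2-group with affine $f$, and our results restrict to it.

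The objects of $\TD_n^{F_1}$ are the triples $(v,A,B)$ with $A\in(\RR^n)^*$. Its arrows are $(k,f)\colon(v,A,B)\to(v+k,A+\lambda,B)$, where $f=\lambda(x)+z$ with $\lambda\in(\ZZ^n)^*$ and $z\in U(1)$. The middle entry of a product of objects is $A_1+A_2+B_1(v_2,\cdot)$, and all other formulas are as before. The homomorphism $\TD_n^{F_1}\to\TB_n^{F_1}$ forgets $A$. In both cases the $F_2$ sub-2-group is defined by $B=0$.

\begin{theorem}\label{th:red}
There are homomorphisms $\TD_n^{F_i}\to\TTD_{n+1}^{F_i}$ and $\TB_n^{F_i}\to\TTB_{n+1}^{F_i}$, $i=1,2$, which are injective on objects, arrows and 2-cells and make \eqref{eq:cube} commute strictly.
\end{theorem}

\begin{proof}
We construct a commutative diagram
\begin{equation}\label{eq:factor}
\begin{tikzcd}
\TD_n^{F_1}\ar[r,"\phi"]\ar[d] & \GG(\sD(1,n))\ar[r,"\sigma"]\ar[d,"\pi"] & \GG(\sD(2,n+1))\ar[d,"\pi"]\\
\TB_n^{F_1}\ar[r,"\phi"] & \GG(\sB(1,n))\ar[r,"\sigma"] & \GG(\sB(2,n+1)).
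\end{tikzcd}
\end{equation}

\emph{The left square.} Put $c_B=b(dx,x)-b(x,\theta)$, a standard factor of automorphy together with a connection. By \eqref{eq:D} we have $Dc_B=b(\theta,\theta)-b(dx,dx)$, so $c_B\in\sD(1,n)_0$. For each $k\in\ZZ^n$ choose $r_k\in S_1$ with $\partial r_k=t^k-1$, taking $r_0=0$. Then
\begin{equation}\label{eq:automorphy}
r_kc_B=-b(x,k)\pmod\ZZ.
\end{equation}
To see this, write $r_k=\sum_ip_i(t)h_i$ with Laurent polynomials $p_i$. Differentiating $\sum_ip_i(t)(t^{e_i}-1)=t^k-1$ at $t=1$ gives $\sum_i p_i(1)e_i=k$. Now \eqref{eq:automorphy} follows, because $h_ic_B=-b(x,e_i)$ is $\ZZ^n$-invariant modulo $\ZZ$.

In the top row, define
\[
\phi(v,A,B)=(v,\,c_B+A(dx)),\qquad\phi(k,f)=(r_k,f),\qquad\mu(g_1,g_2)=(0,\,-b_1(v_2,x)).
\]
These arrows have the correct targets. Indeed $D(\lambda(x)+z)=\lambda(dx)$ modulo $L^1$, and \eqref{eq:low} gives
\[
t^vc_B-c_B-B(v,dx)=b(v,\theta)-b(v,dx)=D(-b(v,x)).
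\]
We now compare $M$-parts, as Lemma~\ref{lem:lift} requires. In (H1) both are $f+f'$, and in (H2) both are $t^{v_2}f_1-b_1(v_2,x)$. By \eqref{eq:product}, \eqref{eq:automorphy} and $h_iA(dx)=0$, the conditions for (H3) and (H4) are
\begin{align*}
B_1(k_2,x)+b_1(v_2,k_2)-b_1(v_2+k_2,x)&=-b_1(x-v_2,k_2)-b_1(v_2,x),\\
b_1(v_2,v_3)-b_1(v_2+v_3,x)-b_2(v_3,x)&=-b_1(v_2,x-v_3)-(b_1+b_2)(v_3,x).
\end{align*}
Both follow from bilinearity and \eqref{eq:low}. So $\phi$ is a homomorphism.

The same formulas with $dx=0$ define $\phi$ in the bottom row, where $Df=0$ because $f$ is periodic. The square commutes on objects, on arrows and on $\mu$, and hence on the structure 2-cells by uniqueness. Both maps $\phi$ are injective, since $v$, $A$, $B$, $k$ and $f$ can be read off from the images.

\emph{The right square.} Put $y=x_{n+1}$ and $\eta=\theta_{n+1}$. For $f\in\sD(1,n)_1$ and $c\in\sD(1,n)_0$ define
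\[
\sigma(f)=f\eta,\qquad\sigma(c)=c\,\eta+yF(c).
\]
These elements have weight at most three and are well defined modulo $L$. Writing $F=F(c)$ and $H=H(c)$, we find
\[
D\sigma(c)=(F-H)\eta+F\,(dy-\eta)=F\,dy-H\eta,
\]
so $\sigma(c)\in\sD(2,n+1)_0$. The map $\sigma$ commutes with $\partial$, because $F(Df)=0$. It is $R(n)$-linear, because $F(c)$ has constant coefficients and contains no $\theta_i$. It is injective, because $f$ and $c$ are recovered as coefficients of $\eta$.

In the bottom row, let $\sigma$ be right multiplication by $\eta$. It has the same properties, and $\pi\sigma=\sigma\pi$. By Section~\ref{sec:hom} we obtain a commutative square of smooth strict homomorphisms. Both maps $\sigma$ are injective on objects and arrows. They are then injective on 2-cells as well, since a 2-cell of the source is determined by its boundary.

Finally, both rows of \eqref{eq:factor} send objects with $B=0$ to objects whose component in $\sB(2,n+1)_0$ vanishes. The $F_2$ sub-3-groups are full, so the outer square of \eqref{eq:factor} restricts to them. This gives \eqref{eq:cube}.
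\end{proof}

This completes the proof of Theorem~\ref{th:main}. The next two remarks are not needed for it. They compare our $\TTD_n^{F_1}$ with the model in \cite{TD}, and show that the maps in part (4) are also injective in the homotopical sense.

\begin{remark}\label{rem:homology}
Filter $P$ by weight. On the associated graded complex, $D$ becomes $\sum_i(dx_i-\theta_i)\,\partial/\partial x_i$. By the polynomial Poincar\'e lemma, each class in $H^*(P)$ has a unique representative with constant coefficients in the $\theta_i$ alone, and a unique one in the $dx_i$ alone. In particular, $H(c)=0$ implies $F(c)=0$. It follows that
\[
H_0(\sD(q,n))\cong L^{q+1}\times L^q_\RR/L^q,\qquad H_{q-p}(\sD(q,n))=L^p_\RR/L^p\quad(p<q).
\]
For $q=2$ these groups, together with the factor $\TT^n$, are the homotopy groups of the 2-groupoid in \cite[Section 4.1]{TD}. For $q=1$ the computation shows that $\phi\colon\TD_n^{F_1}\to\GG(\sD(1,n))$ is an equivalence.
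\end{remark}

\begin{remark}
The upper map $\sigma$ has a left inverse as a map of complexes, namely integration over the last circle:
\[
\rho(c_0+c_1\eta+c_2\,dy+c_3\,\eta\,dy)=c_1|_{y=0}+\int_{-1}^0c_2\,dy,
\]
where the $c_j$ contain neither $\eta$ nor $dy$. It commutes with $D$ by the fundamental theorem of calculus. It also lowers the weight and preserves $L$ and $\Omega$. Together with the projection $\RR^{n+1}\to\RR^n$, it gives a smooth 2-functor
\[
\TTD_{n+1}^{F_1}\longrightarrow(\RR^n/\!/\ZZ^n)\times\Pi(\sD(1,n)).
\]
By Remark~\ref{rem:homology}, its composite with $\sigma\phi$ is the identity of $\RR^n/\!/\ZZ^n$ times a quasi-isomorphism of two-term complexes of finite-dimensional, second countable Lie groups. This composite is therefore a Morita equivalence. So $\sigma\phi$ is injective on the homotopy groups of geometric realizations. The same then holds for the lower row of \eqref{eq:factor}, since the outer vertical maps are homotopy equivalences by \cite{NW} and Proposition~\ref{prop:he}. It also holds for the $F_2$ sub-2-groups, which are unions of components of the $F_1$ ones.
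\end{remark}

\section{Conclusion and Outlook}

The 3-groups of Theorem~\ref{th:main} all come from one construction, $M\mapsto\GG(M)$. The homotopy equivalence forgets a connection, and dimensional reduction multiplies by the class of the extra circle. Our models are larger than those of \cite{TD}, and the explicit coherence cells of that paper, which remain useful for computations, are neither needed nor rederived here. On the other hand, Gray Lie 3-groups correspond to Lie 2-crossed modules \cite{KP,FMP}. It would be interesting to know whether the connections and the duality of \cite{GST} can be expressed in these stricter models.

\end{document}
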